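# Subdiffusion and the boomerang effect in nonlinear stochastic models

Claude

*Autonomous unpublished manuscript*

## Abstract

A particle displays the boomerang effect when its mean position, after a launch with finite velocity, returns to the starting point. Zamora, Durão, Noronha and Macrì conjectured a link between this effect and subdiffusion in classical systems, and derived it for a free particle with power-law memory. We prove that the two properties are equivalent for the generalized Langevin equation in nonlinear potentials, in any dimension and for any number of particles. The result holds for every launch velocity and needs no time average. It follows from a bound of the mean displacement by the square root of $\sigma^2(t)/t$, where $\sigma^2$ is the mean square displacement. The square root is optimal, so the dynamical relation used in earlier work fails beyond linear response. Friction is essential: we construct a frictionless subdiffusive system whose mean displacement diverges.

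## I. Introduction

Anderson localization [1] forces the center of mass of a launched wave packet to turn around and come back. This quantum boomerang effect was found by Prat, Delande and Cherroret [2], who related it to the spreading of the packet through the dynamical relation $d\overline{x^2}/dt=2v_0\overline x$. It has since been observed with cold atoms [3] and extended to systems without time-reversal symmetry [4].

Zamora *et al.* [5] found a classical analog in one-dimensional disordered models and proposed that it is tied to subdiffusion. Their general argument assumes that position and momentum are uncorrelated. It predicts $\overline x\propto t^{\alpha-1}$ when $\sigma^2\propto t^\alpha$. They verified this law for the force-free generalized Langevin equation (GLE) with a power-law kernel, which is linear and exactly solvable. Simulations show that subdiffusion persists in periodic and random potentials [6], but there the solution method of Ref. [5] is unavailable.

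The Green–Kubo formula does not settle the nonlinear problem, for two reasons. It describes only the first order in the launch velocity. Moreover, it gives $d\sigma^2/dt$, and $\sigma^2=o(t)$ makes this derivative small only on time average. We remove both restrictions and then determine the limits of the result.

Several of our tools are known. We use the environment seen from the particle [7], the Markovian embedding of the GLE [8], variance bounds based on time reversal [9], and derivative formulas obtained from a control problem [10]. Velocity reversal was exploited in the spectral theory of the Kramers equation in Ref. [11]. Sun [12] recently used it, together with the Gaussian Poincaré inequality, in long-time derivative estimates for memoryless Langevin dynamics. The same two ingredients enter our Lemma 2, which gives a decay rate in terms of $\sigma^2$ and allows memory.

Section II states and proves the criterion and applies it to sub-Ohmic and Ohmic baths. Section III presents two models that show its optimality. Section IV concludes, and the appendices contain the longer derivations.

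## II. Boomerang effect in nonlinear Brownian motion

### A. Description of the model

We set the masses and $k_BT$ to one. The coordinates $q\in\mathbb R^n$, of one particle or of many, and the velocities $p=\dot q$ obey

$$
\dot p=-\nabla U(q)-\gamma p-\int_0^tK(t-s)\,p(s)\,ds+\mathcal F(t). \tag{1}
$$

The noise $\mathcal F$ is centered, Gaussian and independent of the initial state. Its components are independent, with covariance $2\gamma\delta(t-s)+K(|t-s|)$. The kernel is completely monotone and locally integrable:

$$
K(t)=\int_{(0,\infty)}e^{-\lambda t}\,\nu(d\lambda),\qquad \nu\ge0,\qquad \int\frac{\nu(d\lambda)}{1+\lambda}<\infty .
$$

We write $\hat K$ for its Laplace transform. The sub-Ohmic kernels $K\propto t^{-s}$, $0<s<1$, belong to this class.

The medium is a $\sigma$-finite measure space $(\Omega,\mathbb P)$ with measure-preserving translations $\theta_q$. The potential $U(\theta_q\omega)$ is $C^2$ in $q$, and $\int e^{-U}d\mathbb P<\infty$. This includes stationary random potentials, periodic potentials and confining potentials. In equilibrium, $\omega$ has weight $e^{-U}\mathbb P$, $q_0=0$, and $p_0$ is Maxwellian. Equilibrium averages are denoted by $\langle\cdot\rangle$, and $\|f\|^2=\langle |f|^2\rangle$.

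We assume one of the following:

- **(O)** The bath has an Ohmic part, $\gamma>0$. Both $U$ and $K$ are arbitrary, and $K=0$ is allowed.
- **(M)** The friction is pure memory, $\gamma=0$ and $K\neq0$, and the Hessian of $U$ is bounded.

We observe $x(t)=g(q_t)-g(q_0)$, where $\nabla g$ is a function of $\theta_q\omega$, $|\nabla g|\le1$, and $\nabla^2g$ is bounded and continuous. The main case is a Cartesian coordinate, $g=e\cdot q$ with $|e|=1$. Define

$$
v=\nabla g\cdot p,\qquad c(t)=\langle v(0)v(t)\rangle,\qquad \sigma^2(t)=\langle x(t)^2\rangle,\qquad S(t)=1+\max_{s\le t}\sigma^2(s).
$$

Stationarity gives $(\sigma^2)''=2c$. We call the motion *subdiffusive* if $\sigma^2(t)=o(t)$, which includes localization.

A *launch* changes the initial velocities and leaves the configuration in equilibrium. It is a density $\rho(\omega,p)\ge0$ with $\|\rho\|<\infty$ whose Maxwell average over $p$ equals one for every $\omega$. The resulting mean displacement is $\overline x_\rho(t)=\langle\rho\,x(t)\rangle$.

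For a Cartesian coordinate we single out two protocols:

- A *kick* $p\to p+v_0e$ has $\rho=\exp(v_0\,e\cdot p-v_0^2/2)$, so that $\|\rho-1\|^2=e^{v_0^2}-1$.
- A *sharp launch* fixes $e\cdot p_0=v_0$. Its mean displacement $\overline x(t;v_0)$ is the conditional mean, taken continuous in $v_0$.

### B. Criterion for the return

**Theorem 1.** *Assume (O) or (M). For all $t\ge4$ and every launch,*

$$
|\overline x_\rho(t)|\le C\,\|\rho-1\|\,\sqrt{S(t)/t}. \tag{2}
$$

*For a Cartesian coordinate and every $v_0\in\mathbb R$,*

$$
|\overline x(t;v_0)|\le C\,e^{v_0^2/4}\sqrt{S(t)/t}. \tag{3}
$$

*Under (O), $C$ depends only on $\gamma$. Under (M), it depends only on $K$ and the bound on the Hessian.*

Under (O) the constant is thus independent of the disorder, the interactions and the number of particles. The bound also applies during a transient subdiffusive window.

**Theorem 2.** *Assume (O) or (M), and let $x$ be Cartesian. The integral $D=\int_0^\infty c(t)\,dt$ converges absolutely, and the following are equivalent:*

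1. *the motion is subdiffusive, that is, $D=0$;*
2. *$\overline x_\rho(t)\to0$ for every launch;*
3. *$\overline x(t;v_0)\to0$ for every $v_0$.*

*A kick with $|v_0|\le1$ satisfies, for $t\ge4$,*

$$
\Big|\overline x_\rho(t)-\frac{v_0}{2}\frac{d\sigma^2}{dt}\Big|\le C v_0^2\sqrt{S(t)/t}. \tag{4}
$$

*If $\sigma^2\sim At^\alpha$ with $0<\alpha\le1$, then $d\sigma^2/dt\sim\alpha At^{\alpha-1}$.*

The law $t^{\alpha-1}$ of Ref. [5] is therefore exact at first order in the kick, in all these potentials.

### C. Derivation of the criterion

We first suppose that the Hessian is bounded and that $K=\sum_ka_k^2e^{-\lambda_kt}$ is a finite sum. Appendix B removes these restrictions. Equation (1) is then equivalent to [8]

$$
\begin{aligned}
dp&=\Big(-\nabla U-\gamma p+\sum_ka_kz_k\Big)dt+\sqrt{2\gamma}\,dW_0,\\
dz_k&=-(a_kp+\lambda_kz_k)\,dt+\sqrt{2\lambda_k}\,dW_k ,
\end{aligned}\tag{5}
$$

with independent standard Gaussian $z_k(0)$.

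The process $Y_t=(\theta_{q_t}\omega,p_t,z_t)$ is a stationary Markov process [7]. Let $P_t$ be its contraction semigroup on $L^2$, and let $R$ be the reversal $p\to-p$. The conservative part of the generator is antisymmetric and odd under $R$, while the dissipative part is symmetric and even. Hence

$$
P_t^*=RP_tR. \tag{6}
$$

We introduce

$$
u_t=P_tv,\qquad w_t=\int_0^tu_s\,ds=\langle x(t)\,|\,Y_0\rangle,\qquad E(t)=\|u_t\|^2 .
$$

The function $E$ is nonincreasing and $E(0)\le1$. Since Eq. (5) has a $C^1$ Lipschitz drift, $u_t$ and $w_t$ are $C^1$ in $(q,p,z)$.

The first step shows that sensitivity to the initial velocity is controlled by the variance that the noise produces.

**Lemma 1.** *There is a constant $\kappa$, with the same dependence as $C$, such that for $t\ge0$ and $T\ge1$,*

$$
\int_{t+1}^\infty\|\nabla_pu_s\|^2ds\le\kappa E(t),\qquad \int_1^T\|\nabla_pw_s\|^2ds\le\kappa S(T). \tag{7}
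$$

*Proof.* Write $y=(q,p,z)$ in a fixed realization of the medium.

Under (O), the Clark–Ocone formula [13] represents $F(y_T)-P_TF(y_0)$ as a stochastic integral. Its $dW_0$ integrand is $\sqrt{2\gamma}\,\nabla_pP_{T-s}F(y_s)$. Averaging over equilibrium gives

$$
2\gamma\int_0^T\|\nabla_pP_sF\|^2ds\le\big\langle\mathrm{Var}(F(y_T)\,|\,y_0)\big\rangle .
$$

Take $F=u_t$, and then $F=g$, for which $P_sg=g+w_s$. This gives Eq. (7) with $\kappa=1/(2\gamma)$.

Under (M), Appendix A proves

$$
|\nabla_pP_1F|^2\le\kappa\,\mathrm{Var}(F(y_1)\,|\,y_0). \tag{8}
$$

For $F=u_s$ this yields $\|\nabla_pu_{s+1}\|^2\le\kappa[E(s)-E(s+1)]$. Integration over $s\ge t$ gives the first bound.

Next let $V(s)=\langle\mathrm{Var}(x(s)|Y_0)\rangle\le\sigma^2(s)$. For $F=g+w_s$, the law of total variance and stationarity yield $\|\nabla_pw_{s+1}\|^2\le\kappa[V(s+1)-V(s)]$. Integration over $0\le s\le T-1$ gives the second bound. ∎

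The second step uses time reversal to turn the mean square displacement into a decay estimate.

**Lemma 2.** *With $C_1$ depending only on $\kappa$,*

$$
E(t)\le C_1\frac{S(t)}{t^2},\qquad |c(t)|\le4C_1\frac{S(t)}{t^2},\qquad \int_0^\infty|c(t)|\,dt\le4(1+\kappa)\|v\|^2 . \tag{9}
$$

*Proof.* Equation (6) and $Rv=-v$ give

$$
\langle u_t\,Ru_t\rangle=\langle v\,RP_{2t}v\rangle=-c(2t).
$$

In particular $|c(2t)|\le E(t)$.

For any $u$, the odd part $u^-=(u-Ru)/2$ satisfies $\|u\|^2-\langle u\,Ru\rangle=2\|u^-\|^2$. The Gaussian Poincaré inequality in $p$ gives $\|u^-\|\le\|\nabla_pu\|$. Therefore

$$
E(t)\le-c(2t)+2\|\nabla_pu_t\|^2. \tag{10}
$$

Let $T\ge2$, and integrate Eq. (10) over $[T,2T]$ against $\chi(s)=\sin^2[\pi(s-T)/T]$. This weight and its derivative vanish at the endpoints, $\int\chi=T/2$, and $\int|\chi''|=4\pi/T$. Since $8c(2s)=\partial_s^2[\sigma^2(2s)]$, two integrations by parts and Lemma 1 give

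$$
\frac T2E(2T)\le\frac{\pi}{2T}S(4T)+2\kappa E(T/2).
$$

The function $\sigma$ is subadditive, so $S(2t)\le4S(t)$. With $t=2T$ and $B(t)=t^2E(t)$, we obtain

$$
B(t)\le16\pi S(t)+\frac{128\kappa}{t}B(t/4).
$$

Put $t_0=\max(4,256\kappa)$. For $t\ge t_0$ the last coefficient is at most $1/2$, and for $t\le t_0$ we have $B(t)\le t_0^2$. Iteration gives $B(t)\le32\pi S(t)+t_0^2$. This proves the first two bounds.

Finally, integrate Eq. (10) over $[1,T]$:

$$
\int_1^TE\,ds\le\tfrac14\big[(\sigma^2)'(2)-(\sigma^2)'(2T)\big]+2\kappa\|v\|^2 .
$$

Here $(\sigma^2)'(2)\le4\|v\|^2$. Also $\limsup_{t\to\infty}(\sigma^2)'(t)\ge0$, because $\sigma^2\ge0$. Thus $\int_0^\infty E\le2(1+\kappa)\|v\|^2$, and $|c(2t)|\le E(t)$ gives the third bound. ∎

*Proof of Theorem 1.* Let $t\ge4$ and $s\in[t/2,t]$. The Cauchy–Schwarz inequality and Lemma 1 give

$$
\|\nabla_pw_t\|\le\|\nabla_pw_s\|+\int_s^t\|\nabla_pu_r\|\,dr\le\|\nabla_pw_s\|+\sqrt{\tfrac12\kappa\,t\,E(t/4)} .
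$$

We square, average over $s$, and use both lemmas:

$$
\|\nabla_pw_t\|^2\le\frac{4\kappa S(t)}t+\kappa\,t\,E(t/4)\le C^2\,\frac{S(t)}t. \tag{11}
$$

If $f(\omega,p)$ has zero Maxwell average for every $\omega$, the Poincaré inequality now gives

$$
|\langle f\,x(t)\rangle|=|\langle f\,w_t\rangle|\le C\|f\|\sqrt{S(t)/t}. \tag{12}
$$

Since $\langle x(t)\rangle=0$, the choice $f=\rho-1$ proves Eq. (2).

For a sharp launch, let $\varphi$ be the standard Gaussian density and $\Phi$ its distribution function. The function $h=\overline x(t;\cdot)$ has zero Gaussian mean, and $\int h'^2\varphi\le\|\nabla_pw_t\|^2$. We have

$$
h(v_0)=\int h'(y)\,[\Phi(y)-\mathbf 1_{y>v_0}]\,dy,\qquad \int\frac{[\Phi(y)-\mathbf 1_{y>v_0}]^2}{\varphi(y)}\,dy\le\mathrm{const}\cdot e^{v_0^2/2}.
$$

The Cauchy–Schwarz inequality and Eq. (11) give Eq. (3), after enlarging $C$. ∎

*Proof of Theorem 2.* By Eq. (9), $D$ exists, $(\sigma^2)'\to2D$ and $S(t)/t\to2D$. Theorem 1 shows that statement 1 implies statements 2 and 3.

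For the converse we use

$$
\tfrac12(\sigma^2)'(t)=\langle v(0)\,x(t)\rangle=\int v_0\,\overline x(t;v_0)\,\varphi(v_0)\,dv_0 .
$$

Equation (3) allows dominated convergence, so statement 3 implies statement 1.

For a kick with $|v_0|\le1$, the function $f=\rho-1-v_0\,e\cdot p$ has $\|f\|^2=e^{v_0^2}-1-v_0^2\le v_0^4$. Equation (12) then gives Eq. (4). If $D>0$, Eq. (4) shows that no sufficiently weak nonzero kick returns. Hence statement 2 implies statement 1.

Suppose now that $\sigma^2\sim At^\alpha$. By Eq. (9), $(\sigma^2)''=O(t^{\alpha-2})$. For $0<\epsilon<1$, Taylor's formula gives

$$
(\sigma^2)'(t)=\frac{\sigma^2(t+\epsilon t)-\sigma^2(t)}{\epsilon t}+O(\epsilon\,t^{\alpha-1}).
$$

Divide by $t^{\alpha-1}$, let $t\to\infty$, and then let $\epsilon\to0$. ∎

### D. Boomerang trajectories in sub-Ohmic and Ohmic baths

Either the bath or the potential can cause the return. The variance estimates in the following proof are of a standard type [7,9], and Theorem 1 converts them into statements about the trajectory.

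**Corollary.** *Let $x$ be Cartesian. Every launch returns in each of the following cases.*

*(a) Hypothesis (O) or (M) holds and $\int_0^\infty K=\infty$. For $K\propto t^{-s}$, the mean displacement is $O(t^{-(1-s)/2})$.*

*(b) $n=1$, $\gamma>0$, and $\mathbb P$ is an ergodic probability measure with $\int e^{U}d\mathbb P=\infty$.*

*Proof.* (a) Choose $b_k$ with $\sum b_ka_k=1$, and put $Z=\sum b_k\,e\cdot z_k$. By Eq. (5),

$$
[x(t)+Z_t-Z_0]+\int_0^t\sum_kb_k\lambda_k\,e\cdot z_k\,ds=\sum_kb_k\sqrt{2\lambda_k}\,e\cdot W_k(t).
$$

Under time reversal the bracket is odd and the integral is even, so the two are orthogonal. It follows that

$$
\sigma(t)\le2\Big(\sum b_k^2\Big)^{1/2}+\Big(2t\sum b_k^2\lambda_k\Big)^{1/2},\qquad \sigma^2(t)\le6\sum b_k^2(1+\lambda_kt).
$$

The choice $b_k\propto a_k/(1+\lambda_kt)$ gives $\sigma^2(t)\le6t/\hat K(1/t)$. This extends to general kernels by Appendix B. The right side is increasing and is $o(t)$, so Theorem 1 applies.

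(b) Let $b$ be a bounded stationary function with bounded continuous derivative and $\int b\,d\mathbb P=1$. Let $b_L$ be its average over $[q,q+L]$, and take $g'=1+b-b_L$.

Since $g-q$ is bounded, $g$ and $q$ have the same diffusion coefficient. The last bound in Eq. (9) is homogeneous in $g$, so it gives $D\le4(1+\kappa)\langle g'^2\rangle$. As $L\to\infty$, the ergodic theorem yields $D\le4(1+\kappa)\langle b^2\rangle$. By mollification this holds for every bounded $b$ of mean one.

Take $b=\min(e^U,j)/I_j$, where $I_j=\int\min(e^U,j)\,d\mathbb P$. Then

$$
\langle b^2\rangle\le\Big(I_j\int e^{-U}d\mathbb P\Big)^{-1}\to0\qquad(j\to\infty),
$$

so $D=0$. ∎

Part (a) extends the return found in Ref. [5] for $U=0$ to nonlinear potentials. Part (b) produces a boomerang in a purely Ohmic bath. It applies, for example, to barriers of fixed shape whose heights are exponentially distributed with mean above $k_BT$.

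## III. Limits of the boomerang effect in solvable models

The dynamical relation suggests that $\overline x$ has the size $\sigma^2/t$, whereas Theorem 1 gives only the square root of this ratio. We now show that the square root cannot be improved and that friction cannot be dropped.

### A. Particle in a tilted channel

Take a single particle in the plane, with $\gamma=2$, $K=0$ and

$$
U=\tfrac12q_1^2+\delta\cos(q_2-q_1). \tag{13}
$$

We kick and observe it along $e=(\cos\epsilon,\sin\epsilon)$, almost perpendicular to the channel.

**Proposition 1.** *There are fixed $\delta,v_0,c_1,c_2>0$ such that, for all small $\epsilon>0$,*

$$
D\le c_1\epsilon^2,\qquad \limsup_{t\to\infty}|\overline x_\rho(t)|\ge c_2\,\epsilon .
$$

*Consequently Eq. (2), with a constant depending only on $\gamma$, is false for every power of $S/t$ larger than $1/2$.*

The derivation is in Appendix C. The particle leaves the axis quickly and comes back slowly, and this asymmetry transports it along the channel at order $v_0^3$. The residual displacement is of order $\sqrt D$, while linear response predicts $v_0D$.

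### B. Bead on a random wire

Let $q$ be the arc length along a wire, with $U=K=0$. Let $g(q)$ be the horizontal position of the bead, with slope

$$
g'(q)=\tfrac13\big(\cos\phi_1+\cos\phi_2+k^b\cos\phi_3\big),
$$

where

$$
\phi_1=q+\vartheta_1,\qquad \phi_3=kq+\vartheta_3,\qquad \phi_2=2\phi_1+\phi_3 .
$$

The phases $\vartheta_1,\vartheta_3$ are uniform, $k$ has density $ak^{a-1}$ on $(0,1]$, and all three are independent. The parameters satisfy $a,b>0$ and $a+2b<2$.

This ensemble is a mixture of quasiperiodic wires. It is stationary and invariant under time reversal. It is also invariant under the reflection $x\to-x$, which shifts both phases by $\pi$. We use the launch $\rho=(1+p^4+v^3)/4$, which is nonnegative because $|v|\le|p|$.

**Proposition 2.** *Let $0<\alpha<1$.*

*(a) If $\gamma=1$ and $(1-\alpha)/2<\eta<1-\alpha$, one can choose $a,b$ so that $\sigma^2\asymp t^\alpha$ and $\overline x_\rho\asymp t^{-\eta}$.*

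*(b) If $\gamma=0$ and $0<\eta<\alpha/2$, one can choose $a,b$ so that $\sigma^2\asymp t^\alpha$ and $\overline x_\rho\asymp t^{\eta}\to\infty$.*

*Proof.* The increment $\Delta=q_t-q_0$ is Gaussian and independent of the wire. Denote its variance by $m$ and its covariance with $p_0$ by $\beta$. For $\gamma=1$ we have $m\sim2t$ and $\beta=1-e^{-t}$. For $\gamma=0$ we have $m=t^2$ and $\beta=t$.

Let $(A_j,k_j)=(1,1),\,(1,2+k),\,(k^b,k)$ be the amplitudes and wave numbers of the three modes. With the phases evaluated at $q_0$,

$$
x(t)=\frac13\sum_j\frac{A_j}{k_j}\big[\sin(\phi_j+k_j\Delta)-\sin\phi_j\big].
$$

The three phases are uniform and pairwise independent. Hence

$$
\sigma^2=\frac a9\int_0^1k^{a+2b-3}\big(1-e^{-k^2m/2}\big)\,dk+O(1)\asymp m^{1-b-a/2}. \tag{14}
$$

The phase average of $x(t)$ vanishes, so $\overline x_\rho=\langle v(0)^3x(t)\rangle/4$. To evaluate it we use the Gaussian identities

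$$
\langle p_0^3\cos k\Delta\rangle=0,\qquad \langle p_0^3\sin k\Delta\rangle=k\beta\,(3-k^2\beta^2)\,e^{-k^2m/2},
$$

and the phase average

$$
\big\langle(3g')^3\cos\phi_3\big\rangle_{\vartheta}=\tfrac38+\tfrac32k^b+\tfrac38k^{3b}.
$$

The constant $3/8$ comes from the resonance $\phi_2-2\phi_1=\phi_3$. The modes $j=1,2$ contribute $O[(1+\beta^3)e^{-m/2}]$, so up to this error

$$
\overline x_\rho=\frac{a\beta}{324}\int_0^1k^{a+b-1}\Big(\tfrac38+\tfrac32k^b+\tfrac38k^{3b}\Big)(3-k^2\beta^2)\,e^{-k^2m/2}\,dk. \tag{15}
$$

For $\gamma=1$ the integrand is positive, and $\overline x_\rho\asymp t^{-(a+b)/2}$. The choice $a=4\eta-2(1-\alpha)$, $b=2(1-\alpha-\eta)$ proves (a).

For $\gamma=0$ we substitute $y=kt$. The leading term is a positive multiple of

$$
t^{1-a-b}\int_0^\infty y^{a+b-1}(3-y^2)e^{-y^2/2}dy=t^{1-a-b}\,(3-a-b)\int_0^\infty y^{a+b-1}e^{-y^2/2}dy,
$$

which is positive. The choice $a=\alpha-2\eta$, $b=1-\alpha+\eta$ proves (b). ∎

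Part (a) realizes every exponent strictly between the bound of Theorem 1 and the prediction of the dynamical relation. Part (b) shows that subdiffusion does not imply a return in general, even on time average and with both time-reversal and reflection symmetry.

## IV. Conclusions

For the classical GLE under (O) or (M), the boomerang effect occurs for all launches if and only if the motion is subdiffusive. The mean displacement is bounded by $\sqrt{S(t)/t}$, and this power is optimal. The faster law $t^{\alpha-1}$ holds in linear response but can fail for a finite launch. Without friction, a subdiffusive system can drift away without bound.

We have not treated quantum baths or kernels that are not completely monotone, such as the regularized kernel simulated in Ref. [5]. For pure memory friction the proof needs a bounded Hessian. The wire ensemble is not ergodic, and we do not know whether an ergodic medium gives the same range of exponents.

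## Appendix A: Gradient estimate for pure memory friction

We prove Eq. (8) by the control method of Ref. [10]. Perturb the initial velocity along a unit vector $e$, and shift each $dW_k$ by $h_k\,dt$. The linearization of Eq. (5) is

$$
\dot\xi=\eta,\qquad \dot\eta=-\nabla^2U\,\xi+\sum_ka_k\zeta_k,\qquad \dot\zeta_k=-a_k\eta-\lambda_k\zeta_k+\sqrt{2\lambda_k}\,h_k,
$$

with initial value $(0,e,0)$.

Suppose that an adapted control with $\int_0^1\sum|h_k|^2dt\le\kappa$ brings this solution to zero at $t=1$. Malliavin integration by parts [13] then gives

$$
e\cdot\nabla_pP_1F=-\Big\langle F(y_1)\sum_k\int_0^1h_k\cdot dW_k\,\Big|\,y_0\Big\rangle .
$$

The stochastic integral is centered, so the Cauchy–Schwarz inequality gives Eq. (8). It remains to construct the control.

Choose $\Lambda>1$ with $\nu((1/\Lambda,\Lambda))>0$. Put $I=\{k:1/\Lambda\le\lambda_k\le\Lambda\}$ and $N=\sum_{k\in I}a_k^2$. We prescribe

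$$
\zeta_k=-a_k\,\xi\,\mathbf 1_{\lambda_k\le\Lambda}+\frac{a_k}N\,\zeta\,\mathbf 1_{k\in I},\qquad \zeta(0)=0,
$$

and solve the third linearized equation for $h_k$. This gives

$$
h_k=\frac{a_k}{\sqrt{2\lambda_k}}\times
\begin{cases}
\eta,&\lambda_k>\Lambda,\\[2pt]
-\lambda_k\xi+\mathbf 1_{k\in I}\,(\dot\zeta+\lambda_k\zeta)/N,&\lambda_k\le\Lambda .
\end{cases}
$$

Therefore

$$
\sum_k|h_k|^2\le C_\Lambda\,[\hat K(1)+1/N]\,\big(|\xi|^2+|\eta|^2+|\zeta|^2+|\dot\zeta|^2\big). \tag{A1}
$$

The remaining equations are $\dot\xi=\eta$ and $\dot\eta=\zeta-H(t)\xi$, where $H=\nabla^2U+\sum_{\lambda_k\le\Lambda}a_k^2$. The matrix $H$ is adapted and bounded, since the sum is at most $(1+\Lambda)\hat K(1)$.

Let $r=1-t$, $\tau=-\ln r$ and $Z=(\xi/r^3,\eta/r^2,\zeta/r)$. We choose the feedback $\dot\zeta=-64Z_1-37Z_2-9Z_3$. Then

$$
\frac{dZ}{d\tau}=\begin{pmatrix}3&1&0\\0&2&1\\-64&-37&-8\end{pmatrix}Z-e^{-2\tau}\begin{pmatrix}0\\HZ_1\\0\end{pmatrix}.
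$$

The constant matrix has characteristic polynomial $(s+1)^3$, and the perturbation is integrable in $\tau$. Gronwall's inequality bounds $Z$ by a deterministic constant.

Thus $\xi,\eta,\zeta$ and all the $\zeta_k$ vanish at $t=1$, and Eq. (A1) bounds the cost. The resulting $\kappa$ depends only on $\Lambda$, a lower bound for $N$, and upper bounds for $\hat K(1)$ and $\nabla^2U$.

## Appendix B: General kernels and potentials

*Kernel.* Choose finitely supported measures $\nu_j$ such that $\nu_j/(1+\lambda)$ converges weakly to $\nu/(1+\lambda)$. Then $\hat K_j\to\hat K$ and $K_j\to K$ pointwise, and $\int_0^TK_j\to\int_0^TK$. By Scheffé's lemma, $K_j\to K$ in $L^1(0,T)$. Under (M), the quantity $N$ of Appendix A stays bounded below, so $\kappa$ is uniform for large $j$.

*Potential.* Under (M) we keep $U$ fixed. Under (O) we define

$$
e^{-U_j}=\Psi_j*e^{-U},\qquad \Psi_j(q)\propto\exp\big(-\sqrt{1+j^2|q|^2}\,\big),\qquad \int\Psi_j=1 .
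$$

The first two derivatives of $\Psi_j$ are bounded by multiples of $\Psi_j$, so $U_j$ has a bounded Hessian. Moreover, $e^{-U_j}\to e^{-U}$ in $L^1(\mathbb P)$, and $\nabla U_j\to\nabla U$ locally uniformly for almost every $\omega$. The constant $\kappa=1/(2\gamma)$ does not depend on $j$.

*Trajectories.* With $q_0=0$, the integrated form of Eq. (1) is

$$
p_t=p_0-\int_0^t\nabla U(q_s)\,ds-\gamma q_t-\int_0^tK(t-s)\,q_s\,ds+\Xi_t .
$$

Each component of $\Xi$ is Gaussian, with stationary increments and variance $2\gamma t+2\int_0^t(t-s)K(s)\,ds$. The covariances of the approximating noises converge, and Kolmogorov's criterion gives tightness. We can therefore couple the noises so that they converge locally uniformly. By Gronwall's inequality, the trajectories converge up to the exit time of $q$ from any ball.

In every approximating system $p_t$ is Maxwellian. Hence $\langle\sup_{s\le t}|q_s|^4\rangle\le\mathrm{const}\cdot t^4$, uniformly in $j$. This excludes explosion in the limit and provides uniform integrability. Consequently $c_j\to c$ pointwise, $S_j\to S$, and $\langle f\,x(t)\rangle_j\to\langle f\,x(t)\rangle$ for bounded $f$.

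*Passage to the limit.* The bounds on $c$ in Eq. (9) pass to the limit, the last one by Fatou's lemma. So does Eq. (12), first for bounded $f$ and then for all $f\in L^2$ by density.

Finally, the functions $\overline x_j(t;\cdot)$ converge weakly and are bounded in the Gaussian Sobolev space $H^1$ by Eq. (11). Their limit obeys the same bound. It therefore has a continuous version, which satisfies Eq. (3).

## Appendix C: Residual displacement in the channel

We work on the cylinder $\Omega=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ and write $\phi=q_2-q_1$. The coordinate $q_1$ has finite equilibrium variance, and Eq. (9) bounds the diffusion coefficient of $q_2$. This gives $D\le c_1\epsilon^2$.

For the lower bound it suffices to estimate the Abel limit $\lim_{\lambda\downarrow0}\lambda\int_0^\infty e^{-\lambda t}\,\overline x_\rho\,dt$.

*Analyticity.* The generator is $L_\delta=L_0+\delta\sin\phi\,(\partial_{p_2}-\partial_{p_1})$, and the equilibrium $L^2$ norms for different $\delta$ are equivalent. The operator $L_0$ describes a damped oscillator and an independent free Langevin particle on a circle. Both relax exponentially, so zero is a simple isolated eigenvalue.

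The perturbation is relatively bounded, because $2\|\nabla_pu\|^2=-\mathrm{Re}\langle u^*L_0u\rangle$ at $\delta=0$. By analytic perturbation theory [14], $(\lambda-L_\delta)^{-1}-\Pi_\delta/\lambda$ is analytic near $(\lambda,\delta)=(0,0)$. Here $\Pi_\delta$ is the equilibrium average.

It follows that the mean displacement in $q_1$ has Abel limit zero. The mean displacement in $q_2$ has an Abel limit $Q(\epsilon)$. This limit is a bounded linear functional of $\rho$, and hence continuous in $\epsilon$. The Abel limit of $\overline x_\rho$ is $Q(\epsilon)\sin\epsilon$, so we only need $Q(0)\neq0$.

At $\epsilon=0$, the equation of motion for $p_2$ gives

$$
Q(0)=\frac\delta2\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}\,\overline{\sin\phi_t}\,dt .
$$

Since $\Pi_\delta\sin\phi=0$, analyticity allows us to expand the integrand in $\delta$.

*Expansion.* Let $h_t=te^{-t}$ for $t\ge0$ and $h_t=0$ for $t<0$. Put $G(t)=h_t+(1-e^{-2t})/2$ and $J(t)=\exp(-\int_0^tG)$.

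At $\delta=0$, the phase $\phi_0$ is uniform and independent of the increments of $\phi$. For $t\ge s$, the increment $\phi_t-\phi_s$ is Gaussian, with mean $-v_0(h_t-h_s)$ and variance $2\int_0^{t-s}G$.

At first order in $\delta$, the initial weight gains the factor $1-\delta\cos\phi_0$, and $\phi_t$ shifts by $\delta\int_0^tG(t-s)\sin\phi_s\,ds$. The coefficient of $\delta$ in $\overline{\sin\phi_t}$ is therefore

$$
\tfrac12J(t)\sin(v_0h_t)+\tfrac12\int_0^tG(r)J(r)\sin[v_0(h_t-h_{t-r})]\,dr .
$$

Because $J(t)=\int_t^\infty GJ$, the two terms combine, and

$$
Q(0)=\frac{\delta^2}4\int_0^\infty dr\,G(r)J(r)\int_0^\infty dt\,\sin[v_0(h_t-h_{t-r})]+O(\delta^3).
$$

The term linear in $v_0$ vanishes, since $\int(h_t-h_{t-r})\,dt=0$. The cubic term contains

$$
\int_0^\infty(h_t-h_{t-r})^3\,dt=\frac{e^{-2r}}9\big[2(1+r)e^r-2-4r-3r^2\big].
$$

This is positive for $r>0$, as the Taylor series of $e^r$ shows. The coefficient of $\delta^2$ thus equals $-c_3v_0^3+O(v_0^5)$ with $c_3>0$. Fixing a small $v_0$ and then a small $\delta$ gives $Q(0)\ne0$, which proves Proposition 1.
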